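# The Semiclassical Spectrum and Scars of Lazy Baker Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the symmetric quantum lazy baker maps as the dimension $N$ tends to infinity. Let $\delta$ be the dimension of the underlying Cantor set. We locate all but $N^{\delta+o(1)}$ eigenvalues, with an error smaller than every power of $1/N$. The nearest neighbour spacing distribution therefore collapses to a point mass at zero, and a Poisson, Wigner or Berry–Robnik limit is possible only if the rotating strip shrinks at a logarithmic rate. Under mild arithmetic conditions the number of distinguishable levels is exactly $N^{\delta+o(1)}$, a fractal Weyl law for a closed system. We also prove complete scarring. In generic dimensions, every eigenbasis of the three strip map contains $N^{1-o(1)}$ states converging to any prescribed symmetric invariant measure on the hyperbolic set, for instance to the unstable orbit of period two.

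## 1. Introduction

We consider the symmetric lazy baker maps of Lakshminarayan and Balazs [1], quantized by the method of [2,3]. Their phase space consists of periodic islands of full measure and a chaotic fractal set of measure zero. Two effects of the fractal set were found numerically in [1]. The level statistics pass from Poisson-like behaviour to level repulsion as the rotating strip narrows, and periodic orbits of the fractal set scar several eigenfunctions. It was asked there whether the statistics follow the Berry–Robnik formulae [4] with an effective chaotic area. Our purpose is to prove what becomes of these effects in the semiclassical limit.

The closest rigorous work is that of Marklof and O'Keefe [5] on maps with divided phase space, who name the lazy baker maps as an example. They count eigenangles in fixed arcs with error $o(N)$, which gives no information on spacings. Their localization theorem assumes rationally independent island phases, and they explicitly leave aside sets of measure zero. Power laws for the number of irregular states in mixed systems have been found heuristically and numerically [6,7], and the clustering caused by a single periodic island has recently been studied with oscillator quasimodes [8]. For *open* baker's maps, a fractal Weyl law was obtained for a solvable model in [9], and general upper bounds in [10].

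Scars carrying half the probability exist for cat maps [11], and no larger weight is possible there [12]. Fractal limits occur in the Walsh model of the baker's map [13], and many invariant measures can be realized if the quantization is chosen for the purpose [14]. Complete concentration on an unstable orbit is known in integrable systems [15]. Here the propagator is that of [1], and the eigenbasis is arbitrary. The results are statements (I)–(IV) of Sec. 3, and the proofs are in the appendices.

## 2. Symmetric $SRS$ Maps

### 2.1 Classical mechanics

We use the coordinates $x=q-\frac12$, $y=p-\frac12$ in $I_0=[-\frac12,\frac12]$, and write $e(\theta)=e^{2\pi i\theta}$. The rotating strip is $x\in H=(-\epsilon/2,\epsilon/2)$. On each side of it lie $k$ strips of width $a$, so that $\epsilon=1-2ka>0$. For the centre $c$ of any of these $2k$ strips put $\phi_c(x)=c+ax$. The map is

$$
T(x,y)=\begin{cases}(\phi_c^{-1}(x),\,\phi_c(y)),& x\in\phi_c(I_0),\\ (-y,\,x),& x\in H.\end{cases}\tag{1}
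$$

In the notation of [1], $k=1$ gives $S_1(a)$, and $a=\epsilon=1/l$ gives $S_k(1/l)$.

We recall the island structure found in [1]. Let $\gamma=c_1\dots c_m$, $m\ge0$, be a string of centres. We write $\gamma^\dagger$ for its reversal, $\bar\gamma$ for the string with all signs changed, and $\gamma^*=\bar\gamma^\dagger$. Put $\phi_\gamma=\phi_{c_1}\circ\dots\circ\phi_{c_m}$ and $u_\gamma=\phi_\gamma(0)$. The intervals $\phi_\gamma(H)$ are pairwise disjoint. Their complement in $I_0$ is a Cantor set $\mathcal C$ of dimension

$$\delta=\frac{\log 2k}{\log(1/a)}<1 .$$

The islands are the disjoint rectangles

$$(\gamma,j)=\phi_{c_{j+1}\dots c_m}(H)\times\phi_{c_j\dots c_1}(H),\qquad 0\le j\le m,$$

each of area $\epsilon^2a^m$. The map takes $(\gamma,j)$ to $(\gamma,j+1)$ for $j<m$, and rotates $(\gamma,m)$ onto $(\gamma^*,0)$. The islands with $m\ge m_0$ have total area

$$\sum_{m\ge m_0}(m+1)(2k)^m\epsilon^2a^m=(1+m_0\epsilon)(1-\epsilon)^{m_0},\tag{2}$$

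which is $1$ for $m_0=0$.

For $k=1$, the map on the hyperbolic set $\mathcal C\times\mathcal C$ is the full shift on two symbols. We call a measure *symmetric* if it is preserved by the reflection $(x,y)\mapsto(-x,-y)$ and the time reversal $(x,y)\mapsto(y,x)$.

### 2.2 Actions of the islands

The quantum mechanics will depend on the action

$$A_\gamma=\sum_{1\le i<j\le m}c_ic_j\,a^{j-i-1},\tag{3}$$

which is the same for $\gamma$, $\bar\gamma$ and $\gamma^\dagger$. It has the form of the energy of a spin chain with Kac's exponential interaction [16].

The cut $a$ will be rational, and we write $a=r/s$ in lowest terms. Different islands may resonate when their values of $4NA_\gamma$ agree modulo 1. To control this, let $\nu$ be the largest exponent in the prime factorization of $2N$. We call a sequence of dimensions *generic* if $\nu=o(\log N)$. The squarefree integers form a generic sequence, and so does the density one set on which $\nu\le\log\log N$. The powers of 3 do not.

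## 3. Quantum $SRS$ Maps

### 3.1 The propagators

Let $K=Na$ be an integer, and let $G_N$ have entries $N^{-1/2}e(-(j+\frac12)(j'+\frac12)/N)$, $0\le j,j'<N$. The propagator of [1] is

$$B=G_N^{-1}\,\mathrm{diag}(G_K,\dots,G_K,\;1_{N\epsilon},\;G_K,\dots,G_K),\tag{4}$$

with $k$ Fourier blocks on each side. It commutes with the parity $j\mapsto N-1-j$.

Choose a precision $\Lambda\ge\log N$ and put

$$d_m=N\epsilon^2a^m,\qquad D=C_0\Lambda\log N,\qquad L_m=4\left\lfloor\tfrac14\max(d_m-D,0)\right\rfloor .$$

Thus $d_m$ is the number of Planck cells in an island. For every $m$ and every string $\gamma$ of length $m$, write down $L_m/4$ times each root of

$$z^{4(m+1)}=e(4NA_\gamma).\tag{5}$$

We call the entries of this finite list the *island eigenvalues*.

**(I)** *There are absolute constants $C_0,N_0$ such that the following holds for all $N\ge N_0$ and all $k,a,\Lambda$ as above. The island eigenvalues can be matched one to one with eigenvalues of $B$, counted with multiplicity, so that partners differ by at most $e^{-\Lambda}$. The number $E$ of eigenvalues of $B$ left over satisfies*

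$$E\le\sum_{m\ge0}(m+1)(2k)^m\min(d_m,2D),\tag{6}$$

*and at most $(E+1)/2$ of them lie in either parity class.* (See Appendix A.)

### 3.2 Eigenangle distributions

Let $\mathcal N(\rho)$ be the least number of discs of radius $\rho$ that cover the spectrum of $B$. This is the number of levels distinguishable at resolution $\rho$. In either parity class, at most $\mathcal N(\rho)$ of the distances between neighbouring eigenvalues exceed $2\rho$.

**(II)** *Fix $k$, and let $a$ range over a compact subinterval of $(0,1/2k)$. Then for large $N$ and all $\Lambda\ge\log N$,*

$$\mathcal N(e^{-\Lambda})\le 2E\le C\,N^\delta(\Lambda\log N)^{1-\delta}\log N .\tag{7}$$

*Suppose further that $k=1$, that $a=r/s$ has $s\ge5$, and that $N\to\infty$ generically. The cut may depend on $N$. With $\chi=\log s/\log(1/a)$,*

$$N^\delta e^{-C\sqrt{\log N}}\le\mathcal N(N^{-\chi})\le C\,N^\delta\log^4N .\tag{8}$$

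(See Appendix B.)

By (7), all but $O(N^\delta\log^3N)$ spacings are smaller than any given power of $1/N$. *The nearest neighbour spacing distribution of each parity class, in units of the mean spacing, therefore tends to a point mass at zero.* This holds in particular for each of the maps $S_1(a)$ and $S_k(1/l)$, with no genericity condition.

The lower bound in (8) shows that the exponent $\delta$ is sharp. For $a=1/s$ we have $\chi=1$, so this fractal Weyl law holds at the scale of the mean level spacing. The only cuts excluded from (8) are $a=1/3$ and $a=1/4$. For these we obtain the weaker lower bound $\mathcal N(1/N)\ge N^{\delta/2-o(1)}$ in generic dimensions.

### 3.3 Reducing the area of rotation

Since (I) is uniform in the map, we may let the rotating strip shrink as $N$ grows.

**(III)** *Let $k$ and $a$ depend on $N$ in any way, and suppose that*

$$\tau=\liminf_{N\to\infty}\frac{\epsilon\log N}{\log(1/a)}\in(0,\infty].\tag{9}$$

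*Then in each parity class a fraction at least $1-(1+\tau)e^{-\tau}-o(1)$ of the spacings are at most $2\exp(-\log^2N)$.* (See Appendix B. For $\tau=\infty$ the fraction is $1-o(1)$.)

The Poisson, Wigner and Berry–Robnik distributions have no atom at zero. Hence none of them can be the limit when $\tau>0$, whatever effective chaotic area is used. For $S_1(a)$ such a limit requires $(1-2a)\log N\to0$, and for $S_k(1/l)$ it requires $\log N=o(l\log l)$. The level repulsion seen in [1] can survive only in this regime.

### 3.4 Eigenfunctions

Let $k=1$. The position operator is $X=\mathrm{diag}((j+\frac12)/N-\frac12)$, and the momentum is $Y=G_N^{-1}XG_N$. For a unit vector $\psi$, a measure $\mu$ and integers $n_1,n_2$, put

$$W_\psi=\langle\psi,\,e(n_1X)e(n_2Y)\psi\rangle,\qquad \hat\mu=\int e(n_1x+n_2y)\,d\mu .$$

Sets of states *converge to $\mu$* if, for each $(n_1,n_2)$, $W_\psi\to\hat\mu$ uniformly over the sets as $N\to\infty$. This is the usual notion of a quantum limit on the torus.

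**(IV)** *For each $N$ choose any orthonormal eigenbasis of $B$.*

*(a) Let $N\to\infty$ generically and $a\to a_\infty\in(0,\frac12)$. Let $\mu$ be any symmetric invariant probability measure on the hyperbolic set of $S_1(a_\infty)$. Then the bases contain sets of $N^{1-o(1)}$ vectors which converge to $\mu$.*

*(b) Suppose in addition that $a$ is fixed, and that $\mu$ is uniform on the union of a periodic orbit and its symmetric images. Then at least $C^{-1}N^{(1+\delta)/2}$ of the basis vectors satisfy, for all $n_1,n_2$,*

$$|W_\psi-\hat\mu|\le C\,\frac{(1+|n_1|)(1+|n_2|)}{\log N}.\tag{10}$$

*(c) Let $a$ be fixed and $N\to\infty$ through all multiples of $s$. Then the bases contain sets of $N^{1-o(1)}$ vectors which converge to the $(\frac12,\frac12)$ Bernoulli measure on $\mathcal C\times\mathcal C$.* (See Appendix C.)

The scars reported in [1] for $a=1/3$ lie on the orbits with ternary codes $02$, $2002$ and $220002$, and on the pair $202$, $020$. Each of these four sets is symmetric. *Each therefore carries the whole limiting probability of a sequence of exact eigenfunctions.* The symmetry hypothesis cannot be dropped: $B$ has eigenbases adapted to its parity and its antiunitary time reversal symmetry, and all their limits are symmetric.

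The scarred states live on long island chains that shadow the hyperbolic set. The difficulty is that an approximate eigenfunction on one chain might mix with those on exponentially many others. We show that palindromes $\gamma=\gamma^\dagger$ of suitable lengths resonate with no other chain.

## 4. Conclusions

The fractal set governs the semiclassical limit of the symmetric lazy baker maps in two ways. Its dimension gives the number of distinguishable levels, while almost all eigenvalues fall into extremely narrow clusters at explicit angles. For the three strip map, all its symmetric invariant measures occur as quantum limits.

We have not proved the sharp lower exponent for $a=1/3$, for $a=1/4$, or for $k>1$. Statement (III) is one sided and does not establish level repulsion when $\tau=0$. The unsymmetric maps of [1] are outside our method.

## Appendix A. Island States

Here we prove (I). All constants in this appendix are absolute.

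*Centring.* Let $\Gamma_N=\{j-\frac{N-1}2:0\le j<N\}$, and let $F_N$ have entries $N^{-1/2}e(-nn'/N)$, $n,n'\in\Gamma_N$. Then $G_N=(-i)^N\Delta F_N\Delta$ with $\Delta=\mathrm{diag}\,e(-n/2)$. The strip with centre $c$ occupies the sites $Nc+\Gamma_K$, and $2Nc\equiv N-K\pmod 2$. Substitution in (4) gives

$$U:=\Delta B\Delta^{-1}=F_N^{-1}\,\mathrm{diag}(\alpha F_K,\dots,\beta 1_{N\epsilon},\dots,\alpha F_K),$$

where $\alpha=(-i)^{N-K}$ and $\beta=-(-i)^N$ are fourth roots of unity. Up to sign, parity becomes $n\mapsto-n$. Also $X=\mathrm{diag}(n/N)$, and $Y$ becomes $F_N^{-1}XF_N$. We work with $U$ from now on.

*The map on the line.* On $L^2(\mathbb R)$ define the unitary operators

$$\mathcal Ff(y)=\sqrt N\int e(-Nxy)f(x)\,dx,\qquad V_cf(x)=\sqrt a\,e(Ncx)f(c+ax).$$

A change of variable gives

$$\sqrt a\,(\mathcal FV_cf)(c+ay)=e(Ncy)\,\mathcal Ff(y).\tag{11}$$

Put $\eta=e^{-8\Lambda}$. We say that a unit vector $f$ *lives on* an open rectangle $I\times I'\subset I_0^2$ if $\|f\|_{L^2(\mathbb R\setminus I)}\le\eta$ and $\|\mathcal Ff\|_{L^2(\mathbb R\setminus I')}\le\eta$. If $I\subset\phi_c(I_0)$, then $V_cf$ lives on $T(I\times I')$. If $I\subset H$, then $\mathcal F^{-1}f$ does. Vectors living on disjoint rectangles have inner product at most $2\eta$ in modulus.

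*Sampling.* Let $\Pi=\mathcal F^{-1}1_{I_0}\mathcal F$, and put $b_n(f)=N^{-1/2}(\Pi f)(n/N)$ for $n\in\Gamma_N+\mathbb Z$. These are the coefficients of $\mathcal Ff|_{I_0}$ in the orthonormal basis $e(-ny)$ of $L^2(I_0)$. Define $\mathcal Sf=(b_n(f))_{n\in\Gamma_N}$.

We use the elementary inequality

$$\ell\,|h(y)|^2\le\int\big(|h|^2+2\ell\,|h||h'|\big),\tag{12}$$

where the integral is over any closed interval of length $\ell$ containing $y$.

Let $f$ live on $I\times I'$. Then $\|\Pi f\|_{L^2(\mathbb R\setminus I)}\le2\eta$ and $\|(\Pi f)'\|\le\pi N$. Apply (12) to $\Pi f$ at each point $n/N\notin I$, using the adjacent interval of length $1/N$ that points away from $I$. Summing gives

$$\sum_{n/N\notin I}|b_n(f)|^2\le4\eta^2+4\pi\eta .\tag{13}$$

By Parseval's identity, any two vectors living on rectangles therefore satisfy

$$\langle\mathcal Sf,\mathcal Sg\rangle=\langle f,g\rangle+O(\eta).\tag{14}$$

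Now suppose $I\subset\phi_c(I_0)$. Put $g=\mathcal FV_cf$, which lives on $\phi_c(I')\times(-\phi_c^{-1}I)$, and consider

$$h(y)=\sum_{n\in\Gamma_K}b_{Nc+n}(f)\,e(-ny)-\sqrt a\,(\Pi g)(c+ay).$$

By (13) and (11), both terms are within $O(\eta^{1/2})$ of $e(Ncy)\mathcal Ff(y)$ in $L^2(I_0)$. The derivative of each has norm at most $\pi K$ there. Applying (12) on the $K$ equal subintervals of $I_0$ gives

$$K^{-1}\sum_{n\in\Gamma_K}|h(n/K)|^2=O(\eta^{1/2}).$$

This says that $F_K$, applied to the block $c$ of $\mathcal Sf$, is within $O(\eta^{1/4})$ of the same block of $\mathcal Sg$. Outside that block, $\mathcal Sf$ and $\mathcal Sg$ have norm $O(\eta^{1/2})$ by (13).

The same argument with $a=1$, $c=0$, $K=N$ gives, for every $f$ living on a rectangle,

$$F_N\mathcal Sf=\mathcal S\mathcal Ff+O(\eta^{1/4}).\tag{15}$$

Applying (15) to $V_cf$ or to $\mathcal F^{-1}f$, we conclude that

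$$U\mathcal Sf=O(\eta^{1/4})+\begin{cases}\alpha\,\mathcal SV_cf,& I\subset\phi_c(I_0),\\ \beta\,\mathcal S\mathcal F^{-1}f,& I\subset H.\end{cases}\tag{16}$$

*Prolate functions.* Let $\hat h(\xi)=\int e(-x\xi)h(x)\,dx$, and let $Q$ be multiplication by the indicator of $[-\sqrt d/2,\sqrt d/2]$. The prolate spheroidal functions [17] form an orthonormal family $\psi_0,\psi_1,\dots$ in $L^2(\mathbb R)$, with parities $(-1)^l$, such that

$$\langle\psi_l,Q\psi_{l'}\rangle=\lambda_l\delta_{ll'},\qquad \widehat{Q\psi_l}=(-i)^l\sqrt{\lambda_l}\,\psi_l,\qquad 1>\lambda_0>\lambda_1>\dots>0 .$$

Karnik, Romberg and Davenport [18] proved that

$$1-\lambda_l\le10\exp\left(-\frac{\lfloor d\rfloor-l-7}{(2/\pi^2)\log(50d+25)}\right),\qquad 0\le l\le\lfloor d\rfloor-1 .\tag{17}$$

Put

$$h_l=(2+2\sqrt{\lambda_l})^{-1/2}\big(\psi_l+\lambda_l^{-1/2}Q\psi_l\big).$$

These functions are orthonormal, satisfy $\hat h_l=(-i)^lh_l$, and have $\|(1-Q)h_l\|^2\le1-\lambda_l$. Take $d=d_m\le N$. If $C_0$ is large enough, (17) gives $1-\lambda_l\le\eta^2$ for all $l<L_m$.

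For $\gamma$ of length $m$ and $0\le l<L_m$, put $w=(a^m/N)^{1/2}$ and

$$f_{\gamma,0,l}(x)=w^{-1/2}h_l\big((x-u_\gamma)/w\big),\qquad f_{\gamma,j,l}=V_{c_j}\cdots V_{c_1}f_{\gamma,0,l}.$$

Then $f_{\gamma,j,l}$ lives on the island $(\gamma,j)$, and the functions on any one island are orthonormal. Induction on $m$ gives

$$V_{c_m}\cdots V_{c_1}f(x)=a^{m/2}\,e\big(N(A_\gamma+u_{\gamma^\dagger}x)\big)\,f(u_\gamma+a^mx).$$

Hence $f_{\gamma,m,l}(x)=(Nw)^{1/2}e(N(A_\gamma+u_{\gamma^\dagger}x))\,h_l(Nwx)$. Since $u_{\gamma^*}=-u_{\gamma^\dagger}$, we get the exact relation

$$\mathcal F^{-1}f_{\gamma,m,l}=i^l\,e(NA_\gamma)\,f_{\gamma^*,0,l}.\tag{18}$$

*The model operator.* On a space with orthonormal basis $v_{\gamma,j,l}$ define a unitary operator $M$ by

$$Mv_{\gamma,j,l}=\alpha\,v_{\gamma,j+1,l}\quad(j<m),\qquad Mv_{\gamma,m,l}=\beta\,i^le(NA_\gamma)\,v_{\gamma^*,0,l}.$$

For fixed $l$ and a fixed pair $\{\gamma,\gamma^*\}$ this is a weighted cyclic shift. If $\gamma=\gamma^*$, its eigenvalues solve $z^{m+1}=\alpha^m\beta i^le(NA_\gamma)$. Otherwise they solve the square of this equation. Four consecutive values of $l$ therefore give each root of (5) once for each string in the pair. So the spectrum of $M$ is exactly the list of island eigenvalues.

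By (2), the model space has dimension $N-E$, where

$$E=\sum_m(m+1)(2k)^m(d_m-L_m).\tag{19}$$

This implies (6).

*Comparison.* Define $J_0v_{\gamma,j,l}=\mathcal Sf_{\gamma,j,l}$. By (14), $\|J_0^*J_0-1\|=O(N\eta)$. By (16) and (18), $\|UJ_0-J_0M\|=O(N^{1/2}\eta^{1/4})$. For $N\ge N_0$, the isometry $J=J_0(J_0^*J_0)^{-1/2}$ thus satisfies

$$\|J-J_0\|=O(N\eta),\qquad \rho:=\|UJ-JM\|\le\tfrac12e^{-\Lambda}.$$

By unitarity, $\|U^*J-JM^*\|=\rho$ as well.

We identify the model space with its image under $J$, and split $U$ into blocks with respect to this subspace and its complement. The first diagonal block is within $\rho$ of $M$. Both off-diagonal blocks have norm at most $\rho$. The second diagonal block therefore has singular values in $[1-\rho,1]$, and is within $\rho$ of a unitary matrix $M'$ of size $E$. Hence

$$\|U-M\oplus M'\|\le e^{-\Lambda}.\tag{20}$$

By the theorem of Bhatia and Davis [19], the eigenvalues of two unitary matrices can be paired so that partners differ by at most the norm of the difference of the matrices. This gives the matching in (I).

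Finally, $J_0$ intertwines $n\mapsto-n$ with the involution $v_{\gamma,j,l}\mapsto(-1)^lv_{\bar\gamma,j,l}$, which commutes with $M$. The comparison can therefore be made in each parity class separately. The involution has trace zero, since only the empty string has $\gamma=\bar\gamma$ and $L_0$ is even. The reflection of $\mathbb C^N$ has trace 0 or 1. So each class contains at most $(E+1)/2$ of the remaining dimensions. This proves (I).

## Appendix B. Counting the Levels

*The upper bound (7).* If $L_m>0$, then $d_m\ge d_m-L_m\ge D\ge4$. By (19) and (2), the number of distinct island eigenvalues is at most

$$\sum_{m:\,L_m>0}4(m+1)(2k)^m\le\min(E,\,4N/D).\tag{21}$$

Together with (I), this gives $\mathcal N(e^{-\Lambda})\le2E$.

Let $m_0\ge0$ be least with $d_{m_0}\le D$. If $m_0=0$, then $D\ge N\epsilon^2$, and (7) follows from $E\le N$. Otherwise $a^{-m_0}\le N/(aD)$, so that $(2k)^{m_0}\le C(N/D)^\delta$ and $m_0\le C\log N$. Split (6) at $m_0$. Since $2k\ge2$ and $2ka$ is bounded away from 1, both parts are at most $C(m_0+1)(2k)^{m_0}D$. This proves (7).

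*Proof of (III).* Take $\Lambda=\log^2N$, so that $D=C_0\log^3N$. Let $m_0\ge0$ be least with $d_{m_0}\le\log^4N$. Since $\tau>0$ and $a<\frac12$, we have $\epsilon\ge1/(C\log N)$. Hence

$$m_0\ge(1-o(1))\frac{\log N}{\log(1/a)},\qquad\text{so that}\qquad \liminf m_0\epsilon\ge\tau .$$

The terms of (6) with $m<m_0$ sum to at most $2DN/\log^4N=o(N)$. By (2), the others sum to at most $N(1+m_0\epsilon)e^{-m_0\epsilon}$. Thus $E/N\le(1+\tau)e^{-\tau}+o(1)$.

By (I) and (21), each parity class is covered by $(E+1)/2+4N/D$ discs of radius $e^{-\Lambda}$. It contains $N/2+O(1)$ eigenvalues, and (III) follows.

*A criterion for distinct phases.* From now on $k=1$, so that $c_i=\sigma_i(1-a)/2$ with $\sigma_i=\pm1$, and $s\ge3$. Put $t=1/a=s/r$, and define

$$P_\gamma(\zeta)=\sum_{i=0}^{m-1}\sigma_{i+1}\zeta^i,\qquad P_\gamma P_{\gamma^\dagger}=\sum_j\kappa_j\zeta^j .$$

For $j\le m-2$, the coefficient $\kappa_j$ is the sum of $\sigma_i\sigma_{i'}$ over $i'-i=m-1-j$. So (3) becomes

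$$4NA_\gamma=N(t-1)^2\,t^{-m}\sum_{j=0}^{m-2}\kappa_jt^j .\tag{22}$$

The right side is $N$ times an integer polynomial in $a$ of degree at most $m$. Hence *the roots of (5) are roots of unity of order dividing $4(m+1)s^m$.*

For two strings $\gamma,\gamma'$ of length $m$, the polynomial

$$\Phi=\tfrac12\big(P_\gamma P_{\gamma^\dagger}-P_{\gamma'}P_{\gamma'^\dagger}\big)$$

has integer coefficients. The criterion is the following. *If the lowest nonzero term of $\Phi$ is $b\zeta^j$ with $|b|<s$ and $j<m-\nu$, then $e(4NA_\gamma)\ne e(4NA_{\gamma'})$.*

To prove it, let $\mathcal R$ be the ring of rationals with denominator prime to $s$. In this ring $t-1$ is a unit, $t\mathcal R=s\mathcal R$, and $2N$ divides $t^\nu$. Suppose the phases were equal. Then (22) would give $\Phi(t)\in t^{m-\nu}\mathcal R$, since the terms of degree at least $m-1$ lie in that ideal anyway. This forces $b\in s\mathcal R$. So $s$ divides $b$, which is impossible.

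*Palindromes.* Let $\gamma=\gamma^\dagger$ have length $m\ge4\nu$, and let $\gamma'\ne\gamma,\bar\gamma$ have the same length. We claim that

$$e(4NA_{\gamma'})\ne e(4NA_\gamma).\tag{23}$$

If $\sigma_1'\sigma_m'=-1$, then $\Phi(0)=1$ and the criterion applies. Otherwise, replacing $\gamma'$ by $\bar\gamma'$ if necessary, we may assume $\sigma_1'=\sigma_m'=\sigma_1$. Let $j$ be least such that $\sigma'_{1+j}$ or $\sigma'_{m-j}$ differs from $\sigma_{1+j}=\sigma_{m-j}$. Then $1\le j<m/2$, and the lowest term of $\Phi$ is

$$\tfrac12\sigma_1\big(2\sigma_{1+j}-\sigma'_{1+j}-\sigma'_{m-j}\big)\zeta^j .$$

Its coefficient has modulus 1 or 2, so (23) follows.

*Many distinct phases.* Let $s\ge5$, let $m\ge4\nu$ be large, and put $\ell=\lfloor\sqrt m\rfloor$. The first $\lfloor m/2\rfloor$ coefficients of $P_\gamma$ and of $P_{\gamma^\dagger}$ can be chosen independently. Divide each of these two sequences into consecutive blocks of length $\ell+1$, and impose three conditions.

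1. The first block is $(+,-,\dots,-)$ in $P_\gamma$ and $(+,+,\dots,+)$ in $P_{\gamma^\dagger}$.
2. The last sign of every other complete block is $+$.
3. All signs outside the complete blocks are $+$.

This leaves $2^{m-O(\sqrt m)}$ strings. By the first condition, each satisfies

$$(1-\zeta)P_\gamma\equiv1-2\zeta,\qquad(1-\zeta)P_{\gamma^\dagger}\equiv1\pmod{\zeta^{\ell+1}}.$$

Take two of these strings, and let $i$ be the starting exponent of the first block in which either polynomial differs. Modulo $\zeta^{i+\ell+1}$,

$$P_\gamma-P_{\gamma'}\equiv2\zeta^iR_1,\qquad P_{\gamma^\dagger}-P_{\gamma'^\dagger}\equiv2\zeta^iR_2 .$$

Here $R_1,R_2$ have degree less than $\ell$ and coefficients in $\{0,\pm1\}$, and they are not both zero. Consequently

$$(1-\zeta)\Phi\equiv\zeta^i\big[R_1+(1-2\zeta)R_2\big]\pmod{\zeta^{i+\ell+1}}.$$

The bracket has degree at most $\ell$ and coefficients of modulus at most 4. It is not zero: if $R_2\ne0$, the leading coefficient $\pm2$ of $(1-2\zeta)R_2$ cannot be cancelled by $R_1$. So the lowest term of $\Phi$ has degree less than $m/2$ and a coefficient of modulus at most $4<s$. By the criterion, all these strings have different phases $e(4NA_\gamma)$.

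*Proof of (8).* Take $\Lambda=\chi\log N$. Since $1\le\chi\le\log_2N$, we have $D\le C\log^3N$, and the upper bound follows from (7).

Let $m$ be largest with $L_m>0$. Then $N/(CD)\le a^{-m}\le N/D$. Thus $2^m\ge N^\delta/(C\log^3N)$, and $m\ge4\nu$ for large generic $N$. Moreover $s^m=a^{-m\chi}\le N^\chi/D$. Distinct island eigenvalues of this length are therefore separated by at least

$$\frac1{(m+1)s^m}\ge\frac{D}{m+1}\,N^{-\chi}>4N^{-\chi}.$$

We have produced $2^{m-O(\sqrt m)}$ of them, and each is within $N^{-\chi}$ of an eigenvalue of $B$. No disc of radius $N^{-\chi}$ contains two of these eigenvalues. This proves (8).

For $a=1/3$ and $a=1/4$ we use instead the $2^{\lceil m/2\rceil-1}$ palindromes beginning with $+$. By (23), the same argument gives $\mathcal N(1/N)\ge N^{\delta/2-o(1)}$.

## Appendix C. Scars

Here we prove (IV). We take $\Lambda=3\log^2N$, so that $E\le CN^\delta\log^4N$ by (7). An error $O(N^Ce^{-\Lambda})$ will be called negligible.

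Only lengths $m\le\log_2N$ contribute island eigenvalues, and $s\le N$. The ratio of two island eigenvalues thus has order at most $4(1+\log_2N)^2N^{\log_2N}$. For large $N$, distinct ones are therefore at least $\rho_0=\exp(-2\log^2N)$ apart.

*From the model to exact eigenfunctions.* We use a dimension count of a standard kind; compare [5]. Let $Z$ be a set of island eigenvalues and $\mathcal E_Z$ the corresponding spectral subspace of $M$. Let $\mathcal E\subset\mathcal E_Z$ be invariant under $M$, and suppose that

$$\theta:=\frac{\dim\mathcal E_Z-\dim\mathcal E+E+1}{\dim\mathcal E}<\frac12 .\tag{24}$$

*Then in any orthonormal eigenbasis of $U$, at least $\frac12\dim\mathcal E$ vectors are each within $2\sqrt\theta$ of a unit eigenvector of $M$ lying in $\mathcal E$.*

Indeed, write $U\psi_i=z_i\psi_i$, and let $\mathcal P_z$ project onto $\mathcal E\cap\ker(M-z)$. By (20),

$$|z_i-z|\,\|\mathcal P_z\psi_i\|\le e^{-\Lambda}.$$

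In the sum $\sum_{i,z}\|\mathcal P_z\psi_i\|^2=\dim\mathcal E$, the pairs with $|z_i-z|\ge\rho_0/3$ therefore contribute less than 1.

Let $\mathcal I$ be the set of $i$ for which $|z_i-z(i)|<\rho_0/3$ for some $z(i)\in Z$, necessarily unique. The matching in (I) gives $\dim\mathcal E_Z\le|\mathcal I|\le\dim\mathcal E_Z+E$. Hence

$$\sum_{i\in\mathcal I}\big(1-\|\mathcal P_{z(i)}\psi_i\|^2\big)\le\theta\dim\mathcal E .$$

At most $\frac12\dim\mathcal E$ terms exceed $2\theta$. For every other $i\in\mathcal I$, the vector $\psi_i$ is within $2\sqrt\theta$ of its normalized projection. This proves the claim.

*Expectation values.* Let $\mu_\gamma$ be the uniform probability measure on the centres of the $m+1$ islands $(\gamma,j)$. Let $\xi$ be a unit eigenvector of $M$ involving only strings of one length $m\ge1$. Since $M$ permutes the island subspaces isometrically, the component of $\xi$ on $(\gamma,j)$ has squared norm $\omega_\gamma/(m+1)$, independent of $j$. Here $\omega_\gamma=\omega_{\gamma^*}$ and $\sum\omega_\gamma=1$. We claim that

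$$\Big|W_\xi-\sum_\gamma\omega_\gamma\hat\mu_\gamma\Big|\le C\,\frac{(1+|n_1|)(1+|n_2|)}m .\tag{25}$$

Let $\tilde X,\tilde Y$ multiply each island component by the coordinates of the centre of that island. The sum in (25) equals $\langle e(-n_1\tilde X)\xi,\,e(n_2\tilde Y)\xi\rangle$.

The position sides of any two islands are equal or disjoint. Let $\xi_I$ collect the components whose position side is $I$. Then

$$\sum_I|I|\,\|\xi_I\|^2=\frac1{m+1}\sum_{j=0}^m\epsilon a^{m-j}\le\frac1{m+1}.$$

By (13), up to negligible errors, $\xi_I$ and $e(n_2\tilde Y)\xi_I$ are supported on the sites with $n/N\in I$. To the same accuracy, $\xi'=(e(-n_1X)-e(-n_1\tilde X))\xi$ is therefore a sum of pieces supported in the disjoint intervals $I$, with norms at most $\pi|n_1|\,|I|\,\|\xi_I\|$. It follows that, up to negligible errors,

$$\|\xi'\|\le\frac{\pi|n_1|}{\sqrt{m+1}},\qquad|\langle\xi',e(n_2\tilde Y)\xi\rangle|\le\frac{\pi|n_1|}{m+1}.$$

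By (15), the same reasoning applies in momentum to $\xi''=(e(n_2Y)-e(n_2\tilde Y))\xi$. Expanding

$$W_\xi=\langle e(-n_1\tilde X)\xi+\xi',\;e(n_2\tilde Y)\xi+\xi''\rangle$$

now gives (25).

*Isolated chains.* Since $s\ge3$, some prime power $p^g\ge3$ divides $s$ exactly. Call $m$ *good* if $p\nmid m+1$ and $p^{gi}\nmid m+1-i$ for $1\le i\le m$. The number of $m\in[n,2n)$ that are not good is at most

$$n\Big(\frac1p+\frac1{p^g-1}\Big)+O(\log n)\le\frac{5n}6+O(\log n).$$

So $[n,2n)$ contains a good $m$ once $n$ exceeds an absolute constant.

*If $m\ge4\nu$ is good and $\gamma$ is a palindrome of length $m$, then no string other than $\gamma$ and $\bar\gamma$ shares a root of (5) with $\gamma$.*

For strings of length $m$ this is (23). Suppose that a string $\gamma'$ of length $m'\ne m$ shares a root. Then

$$(m'+1)\,4NA_\gamma-(m+1)\,4NA_{\gamma'}\in\mathbb Z.\tag{26}$$

Let $v_p$ be the $p$-adic valuation. Since $\kappa_0=\pm1$, (22) gives $v_p(4NA_\gamma)=v_p(N)-gm$. The same formula holds for $\gamma'$ if $m'\ge2$, while $A_{\gamma'}=0$ if $m'<2$.

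If $m'>m$, the second term of (26) has negative valuation, strictly smaller than that of the first. This is impossible.

If $m'<m$, the first term has valuation at most $\log_2m+\nu-m<0$. The two valuations must then be equal. This gives $v_p(m'+1)=g(m-m')$, contrary to the goodness of $m$.

*Proof of (a).* Choose $n\to\infty$ with $4\nu\le n=o(\log N)$, and a good $m\in[n,2n)$. Every invariant probability measure of the full shift has a generic point, that is, a point whose forward time averages converge to it [20]. Take such a point for $\mu$. Let $\gamma$ be the palindrome of length $m$ whose first $\lceil m/2\rceil$ signs are those of its forward itinerary.

For $j\le m/2$, the centre of $(\gamma,j)$ is within $C(a^j+a^{m/2-j})$ of the $j$-th iterate of the point with this symbol sequence. The centre of $(\gamma,m-j)$ is obtained from that of $(\gamma,j)$ by interchanging the coordinates. The centres for $\bar\gamma$ are the negatives of those for $\gamma$. The coding of $\mathcal C\times\mathcal C$ depends uniformly continuously on $a$, and $\mu$ is symmetric. Therefore

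$$\tfrac12(\mu_\gamma+\mu_{\bar\gamma})\to\mu .\tag{27}$$

Let $Z$ consist of one root of (5) for $\gamma$, and take $\mathcal E=\mathcal E_Z$. By the isolation just proved, $\mathcal E$ involves only the strings $\gamma$ and $\gamma^*=\bar\gamma$. Its dimension is $L_m/2=N^{1-o(1)}$, so $\theta\to0$ in (24). Every unit vector of $\mathcal E$ has $\omega_\gamma=\omega_{\bar\gamma}=\frac12$. The dimension count, together with (25) and (27), proves (a).

*Proof of (b).* Take a point of the periodic orbit as the generic point, and choose

$$n=\left\lfloor\frac{(1-\delta)\log N}{4\log(1/a)}\right\rfloor .$$

For large $N$ we have $n\ge4\nu$ and $L_m\ge C^{-1}N^{(1+\delta)/2}$. Thus $\theta$ is bounded by a negative power of $N$. The distances $C(a^j+a^{m/2-j})$ have a bounded sum, and an incomplete period contributes a bounded number of terms. So the Fourier coefficients in (27) converge with error $O((1+|n_1|+|n_2|)/m)$. The proof of (a) now gives (10).

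*Proof of (c).* Choose a prime $p>s$ with $p\to\infty$ and $p=o(\log N)$, and put $m=p-1$. Let $Z$ be the set of island eigenvalues whose order is divisible by $p$. These arise only from lengths $m'$ with $p\mid m'+1$.

For a string of length $m$, the roots of (5) form four cosets of the group of $p$-th roots of unity. Each coset contains at most one element of order prime to $p$. Hence at least $4m$ of the roots lie in $Z$.

By the law of large numbers, there is a set of $(1-o(1))2^m$ strings of length $m$, closed under $\gamma\mapsto\gamma^*$, on which $\mu_\gamma$ tends uniformly to the Bernoulli measure. Let $\mathcal E$ be the part of $\mathcal E_Z$ carried by these strings. Then, using (2) for the lengths $m'\ge2p-1$,

$$\dim\mathcal E\ge(1-o(1))\,m\,2^mL_m,$$

$$\dim\mathcal E_Z\le(m+1)2^mL_m+N(1+2p\epsilon)(1-\epsilon)^{2p-1}.$$

Since $2^mL_m\sim N\epsilon^2(1-\epsilon)^{p-1}=N^{1-o(1)}$, we again have $\theta\to0$. The dimension count and (25) prove (c).

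## References

1. A. Lakshminarayan and N.L. Balazs, *Ann. Phys. (N.Y.)* **226** (1993), 350; arXiv:chao-dyn/9307004.
2. N.L. Balazs and A. Voros, *Ann. Phys. (N.Y.)* **190** (1989), 1.
3. M. Saraceno, *Ann. Phys. (N.Y.)* **199** (1990), 37.
4. M.V. Berry and M. Robnik, *J. Phys.* **A17** (1984), 2413.
5. J. Marklof and S. O'Keefe, with an appendix by S. Zelditch, *Nonlinearity* **18** (2005), 277.
6. R. Ketzmerick, L. Hufnagel, F. Steinbach and M. Weiss, *Phys. Rev. Lett.* **85** (2000), 1214.
7. M.E. Spina, I. García-Mata and M. Saraceno, "Weyl law for fat fractals," arXiv:1007.2819.
8. H. Yan, "Crystalline eigenstates of a quantum piecewise-linear map on the torus," arXiv:2612.07485.
9. S. Nonnenmacher and M. Zworski, *Commun. Math. Phys.* **269** (2007), 311.
10. S. Dyatlov and L. Jin, *Commun. Math. Phys.* **354** (2017), 269.
11. F. Faure, S. Nonnenmacher and S. De Bièvre, *Commun. Math. Phys.* **239** (2003), 449.
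12. F. Faure and S. Nonnenmacher, *Commun. Math. Phys.* **245** (2004), 201.
13. N. Anantharaman and S. Nonnenmacher, *Ann. Henri Poincaré* **8** (2007), 37.
14. C.-H. Chang, T. Krüger, R. Schubert and S. Troubetzkoy, "Quantisations of piecewise affine maps on the torus and their quantum limits," arXiv:0704.2692.
15. Y. Colin de Verdière and B. Parisse, *Commun. Partial Diff. Eq.* **19** (1994), 1535.
16. M. Kac, *Phys. Fluids* **2** (1959), 8.
17. D. Slepian and H.O. Pollak, *Bell Syst. Tech. J.* **40** (1961), 43.
18. S. Karnik, J. Romberg and M.A. Davenport, *Appl. Comput. Harmon. Anal.* **55** (2021), 97; arXiv:2006.00427.
19. R. Bhatia and C. Davis, *Linear and Multilinear Algebra* **15** (1984), 71.
20. K. Sigmund, *Trans. Amer. Math. Soc.* **190** (1974), 285.
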